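\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Chr}{{\sf Chr}}
\newcommand{\Val}{{\sf Val}}
\newcommand{\bi}{{\bf i}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{unmainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{Counting Chromatic Polynomials and Their Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two counting questions about graphs on $n$ vertices. The first asks how many different {\sf chromatic polynomials} they have. The known lower bounds are exponential in $n$; we show that the answer is $2^{(1-o(1))\binom n2}$, as a conjecture of Bollob\'as, Pebody and Riordan predicts. The second, studied by Miyazaki, Pohoata and Zheng, asks how many different {\sf values} these polynomials take at a fixed number $q$. We show that the answer is $(q-1)^{n-o(n)}$ for an integer $q\geq 3$, and $(n!)^{d+o(1)}$ for an algebraic number of degree $d$ that is not a nonnegative integer. For example, the number of acyclic orientations takes $(n!)^{1-o(1)}$ different values. The proofs replace edges by color lists, which resemble the parallel hyperplanes of the Ish arrangement studied by Armstrong and Rhoades. The count of polynomials also uses the polynomial method.
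\end{abstract}

\maketitle

\section{Introduction}
The {\sf chromatic polynomial} $P_G(q)$ of a simple graph $G$ counts the proper colorings of its vertices with $q$ colors. It is also the characteristic polynomial of the {\sf graphic arrangement}, whose hyperplanes are $x_u=x_v$ for the edges $uv$ of $G$. For a complex number $q$ we put
\begin{align*}
\Chr(n)&:=\#\{P_G : G \text{ has $n$ vertices}\},\\
\Val(n,q)&:=\#\{P_G(q) : G \text{ has $n$ vertices}\}.
\end{align*}
Clearly $\Val(n,q)\leq\Chr(n)\leq 2^{\binom n2}$, and the first inequality is an equality when $q$ is transcendental. For $q\in\{0,1,2\}$ there are at most $n+1$ values, so we leave these points aside.

Agol and Krushkal \cite{AKTutte,AKFlow} proved that planar triangulations have exponentially many chromatic polynomials. Miyazaki, Pohoata and Zheng \cite{MPZ} then took up the growth of $\Val(n,q)$. They proved exponential lower bounds for all real $q\notin\{0,1,2\}$, using only planar graphs. Their bounds have order $2^{n/2}$ for $q<0$ and $((1+\sqrt5)/2)^{n/2}$ for integers $q\geq3$. They left open the correct base at positive integers, and they suggested that the growth should be superexponential at some negative or non-integer points. We know of no superexponential lower bound in the literature, even for $\Chr(n)$. Far more is expected, since Bollob\'as, Pebody and Riordan \cite{BPR} conjectured that almost every graph is determined by its chromatic polynomial. This would give $\Chr(n)\sim 2^{\binom n2}/n!$.

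Our approach uses color lists, which are also implicit in work of Armstrong and Rhoades \cite{AR}. They showed that exchanging the Shi hyperplanes $x_i-x_j=1$ for the Ish hyperplanes $x_1-x_j=i$ does not change the characteristic polynomial. Their reason is that on both sides two conditions with the same $j$ (or the same $i$) exclude each other, so that the two inclusion-exclusion sums match term by term. The Ish side is the easier one, because once $x_1$ is fixed each coordinate only has to avoid some constants and the other coordinates. There is a similar exchange in a graph that contains a clique $\Omega\subseteq\ZZ$:
\begin{equation*}
\boxed{\ x_v=x_i \ \longleftrightarrow\ x_0-x_v=i \quad\text{ for }\quad i\in\Omega,\ v\notin\Omega\ }
\end{equation*}
For graphs this is the familiar passage between cliques and color lists. What matters to us is the mutual exclusion. It lets us build families of graphs whose chromatic polynomials depend {\em linearly} on a large table of digits. With these families we find the asymptotics of $\log\Val(n,q)$ for every $q\notin\{0,1,2\}$.

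\begin{unmainthm}
The following hold as $n\to\infty$, with implied constants that may depend on $q$.
\begin{enumerate}
\item If $q\geq 3$ is an integer, then
\[\Val(n,q)=(q-1)^{\,n-O(\sqrt n)}.\]
\item If $q$ is algebraic of degree $d$ and is not a nonnegative integer, then
\[\log\Val(n,q)=d\,n\log n+O(n\log\log n).\]
\item If $q$ is transcendental, then
\[\Val(n,q)=\Chr(n)=2^{\binom n2-O(n^2/\sqrt{\log n})}.\]
\end{enumerate}
\end{unmainthm}
\begin{proof}
See Theorem \ref{thm:integer} for (1), Theorem \ref{thm:algebraic} for (2), and Theorem \ref{thm:polys} for (3).
\end{proof}

Part (3) is hard to guess from small cases \cite{OEIS}, where the polynomials fall steadily behind the graphs.
\begin{center}
\begin{tabular}{r|ccccccc}
$n$ & 4&5&6&7&8&9&10\\
\hline
$\Chr(n)$ & 9&23&73&304&1954&23075&607507\\
unlabeled graphs & 11&34&156&1044&12346&274668&12005168
\end{tabular}
\end{center}
It confirms, on the logarithmic scale, the count predicted by the conjecture of Bollob\'as, Pebody and Riordan. It does {\bf not} prove that conjecture.

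Here is an outline.

In {\bf Section 2} we introduce {\sf list graphs}, which are the Ish side of the exchange. We then describe the {\sf switchboard}, a device that turns a table of bits into a linear term of the chromatic polynomial.

In {\bf Section 3} we prove parts (1) and (2). In each case we write a long string of digits into the single number $P_G(q)$.

In {\bf Section 4} we build {\sf dials}. A dial is a small list graph whose coloring counts depend linearly on several integer parameters, each of which has superexponentially many settings.

In {\bf Section 5} we prove part (3). We attach four dials to a large graph $H$. If the parameters could be sent to infinity, then the edges of $H$ could be read from the chromatic polynomial. An argument in the spirit of Dvir's work on Kakeya sets shows that some available setting does almost as well.

One principle runs through all of the constructions:
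\begin{quote}
A vertex has only one color. Thus the colors in its list, like parallel Ish hyperplanes, contribute a sum with no cross terms.
\end{quote}

\section{List Graphs}
This section fixes the language for the rest of the paper. Lemma \ref{lem:lists} is standard. Compare the proof of \cite[Theorem 3.2]{AR}, Stanley's $\psi$-graphical arrangements \cite{StanleyValid}, and the bicliques of \cite[Section 4]{CM}.

\subsection{Plain and named colors}
\begin{defn}
A {\sf list graph} is a simple graph $G=(V,E)$ together with a finite {\sf palette} $\Omega$ of {\sf named colors} and a {\sf list} $L(v)\subseteq\Omega$ for each vertex $v$. Its {\sf size} is $|V|+|\Omega|$. Given an integer $x\geq0$, we take $x$ further colors, called {\sf plain}. The colors {\sf available} to $v$ are the plain colors and those in $L(v)$. A {\sf coloring} gives each vertex an available color, so that adjacent vertices get different colors. We write $Z_G(x)$ for the number of colorings.
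\end{defn}

If $\Omega\subseteq\ZZ$ and $p$ is a large prime, then $p\,Z_G(p-|\Omega|)$ counts the points over $\FF_p$ that avoid the hyperplanes
\[
\{x_u=x_v: uv\in E\}\cup\{x_0-x_v=i : v\in V,\ i\in\Omega\setminus L(v)\}.
\]
The deleted Ish arrangements of \cite{AR} have this form, with $(V,E)$ a complete graph.

\subsection{From lists to graphs}
Write $(q)_a=q(q-1)\cdots(q-a+1)$.

\begin{lem}\label{lem:lists}
Let $G$ be a list graph. Then $Z_G$ is the polynomial
\begin{equation}\label{eq:whitney}
Z_G(x)=\sum_{A\subseteq E}(-1)^{|A|}\prod_{B}\Big(x+\Big|\bigcap_{v\in B}L(v)\Big|\Big),
\end{equation}
where $B$ runs over the components of $(V,A)$. If $G$ has size at most $n$, then some graph on $n$ vertices has chromatic polynomial
\begin{equation}\label{eq:realize}
q^{\,n-|V|-|\Omega|}\,(q)_{|\Omega|}\,Z_G(q-|\Omega|).
\end{equation}
\end{lem}
\begin{proof}
Formula \eqref{eq:whitney} is inclusion-exclusion over the monochromatic edges. For \eqref{eq:realize}, add a clique with vertex set $\Omega$, join each $v\in V$ to $\Omega\setminus L(v)$, and add isolated vertices until there are $n$ vertices. Now color the clique first.
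\end{proof}

The number of colorings in which a given vertex $v$ has a given color is also a polynomial in $x$. For a named color it is the decrease in $Z_G$ when that color is removed from $L(v)$. For a plain color it is obtained from \eqref{eq:whitney} by emptying $L(v)$ and dividing by $x$.

\subsection{The switchboard}
Let $G$ be a list graph with two vertices $X$ and $Y$ whose lists are disjoint. Suppose that $L(X)$ consists of $2k$ colors, called $e^+$ and $e^-$ for $0\leq e<k$. Fix an integer $\Lambda>|L(Y)|$, and suppose that the palette has at least $\Lambda$ colors outside $L(X)\cup L(Y)$. We use these as {\sf fillers} to bring lists up to a required length.

Given a sequence $S=(S_0,\ldots,S_{k-1})$ of subsets of $L(Y)$, we form a list graph $G_S$ by adding $2k$ vertices $r_e^{\pm}$, each adjacent to $X$ and $Y$ only. Their lists are
\[
L(r_e^+)=\{e^+\}\cup S_e\quad\text{and}\quad L(r_e^-)=\{e^-\}\cup(L(Y)\setminus S_e),
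\]
each filled up to length $\Lambda$. These vertices form the {\sf switchboard}. We write $S=\emptyset$ if every $S_e$ is empty.

\begin{lem}\label{lem:switch}
Let $U(c,f)$ count the colorings of $G$ in which $X$ and $Y$ have colors $c$ and $f$. Let $W_S(f)$ count the colorings of $G_S$ in which $Y$ has color $f$. Put $y=x+\Lambda-1$. Then for every color $f$ available to $Y$ we have
\[
W_S(f)=W_\emptyset(f)+\big(y(y+1)\big)^{k-1}\sum_{e\,:\,f\in S_e}\big(U(e^-,f)-U(e^+,f)\big).
\]
\end{lem}
\begin{proof}
Fix the colors $c$ and $f$ of $X$ and $Y$. We count the colorings of the switchboard, each of whose vertices has $y+1$ available colors.

If $f$ is plain, then the count does not depend on $S$. Suppose that $f$ is named, so that it is available to exactly one vertex of each pair $r_e^\pm$. If $c$ is plain, then each pair has $y(y-1)$ colorings, whatever $S$ is. If $c=e^\sigma$, then each pair other than the $e$th has $y(y+1)$ colorings. The $e$th pair has $y^2-1$ colorings if $f\in L(r_e^\sigma)$, and $y^2$ otherwise. Putting $f$ into $S_e$ lowers this last count by $1$ for $\sigma=+$ and raises it by $1$ for $\sigma=-$. Multiply by $U(c,f)$ and sum over $c$.
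\end{proof}

\section{Values at Algebraic Numbers}
Here we prove parts (1) and (2) of the Main Theorem. The upper bounds come from the size of $P_G(q)$ and its conjugates, and the lower bounds come from explicit families of list graphs.

\subsection{The method}
We will construct list graphs, all with the same vertices and palette, whose values have the form
\begin{equation}\label{eq:digits}
Z_G(q-|\Omega|)=z_0+z_1\sum_{h}\gamma_h\theta^h .
\end{equation}
The numbers $z_0$, $z_1\neq0$ and $\theta$ are fixed, while the digits $\gamma_h$ vary. Each power of $\theta$ costs one leaf. The digits are stored in a rectangular table, for which we pay only by the row and by the column. Hence there is room for $n-o(n)$ digits.

\subsection{The calculation at positive integers}
With a bounded number of colors there are no long lists. We imitate them using Boolean variables, which we encode in the usual way.

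\begin{thm}\label{thm:integer}
For each integer $q\geq3$ we have
\[(q-1)^{n-O(\sqrt n)}\leq\Val(n,q)\leq(q-1)^n.\]
\end{thm}
\begin{proof}
If $G$ has $c$ components, then $P_G(q)/q^c$ is an integer between $0$ and $(q-1)^{n-c}$. Hence $\Val(n,q)\leq1+\sum_{c=1}^n(q-1)^{n-c}\leq(q-1)^n$.

For the lower bound take $\Omega=\{0,\ldots,q-1\}$, so that $x=0$. A {\sf variable} is a $4$-cycle whose lists, in cyclic order, are $\{0,1\}$, $\{0,1\}$, $\{0,2\}$, $\{0,2\}$. It has exactly two colorings: $(0,1,0,2)$, which we call true, and $(1,0,2,0)$, which we call false. An edge from a vertex with list $\{0,1\}$ to a vertex with list $\{0,2\}$ only prevents both ends from having color $0$. So one edge can forbid any chosen pair of truth values for two different variables. A leaf with list $\Omega\setminus\{0\}$, joined to the first vertex of a variable, has $q-1$ colorings if the variable is true and $q-2$ if it is false. Put $\theta=(q-1)/(q-2)$.

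Take variables $\alpha_e$, $\beta_{f,c}$, $v_j$, $w_j$ for $0\leq e,f<k$, $1\leq c\leq q-2$ and $1\leq j\leq k$. Attach $k$ leaves to each $v_j$ and one leaf to each $w_j$. Given digits $\gamma_h\in\{0,\ldots,q-2\}$ for $0\leq h<k^2$, impose these conditions:
\begin{itemize}
\item at most one $\alpha_e$ is true, and at most one $\beta_{f,c}$ is true;
\item if $\alpha_e$ is true, then $v_j$ is true exactly for $j\leq e$;
\item if $\beta_{f,c}$ is true, then $w_j$ is true exactly for $j\leq f$;
\item if $c>\gamma_{ek+f}$, then $\alpha_e$ and $\beta_{f,c}$ are not both true.
\end{itemize}
The colorings in which every $\alpha_e$ is false, or every $\beta_{f,c}$ is false, are not affected by the digits. Each permitted pair of true variables $\alpha_e,\beta_{f,c}$ accounts for $(q-2)^{k^2+k}\theta^{ek+f}$ colorings. Thus \eqref{eq:digits} holds with $z_1=(q-2)^{k^2+k}$.

If a nonzero integer polynomial vanishes at $\theta$, then its lowest nonzero coefficient is divisible by $q-1$. So the $(q-1)^{k^2}$ strings of digits give different values. The size of the list graph is $k^2+O(k)$, so we may take $k^2=n-O(\sqrt n)$ and apply Lemma \ref{lem:lists}.
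\end{proof}

\subsection{The calculation at other algebraic numbers}
When $q$ is not a nonnegative integer, the factor $(q)_{|\Omega|}$ never vanishes. We may then use a large palette, and hence large digits.

\begin{thm}\label{thm:algebraic}
Let $q$ be algebraic of degree $d$, and not a nonnegative integer. Then
\[dn\log n-O(n\log\log n)\leq\log\Val(n,q)\leq dn\log n+O(n).\]
\end{thm}
\begin{proof}
Fix a positive integer $a$ such that $aq$ is an algebraic integer.

We begin with the upper bound. By deletion-contraction, the coefficients of $(-1)^nP_G(-z)$ are nonnegative and do not decrease when an edge is added. Comparison with the complete graph gives $|P_G(z)|\leq n!\,(1+|z|)^n$. Thus $a^nP_G(q)$ is an algebraic integer of $\QQ(q)$ whose conjugates have modulus at most $R=n!\,e^{O(n)}$. The integers of $\QQ(q)$ form a lattice of rank $d$, so there are $O(R^d)$ possibilities.

For the lower bound, put $\ell=\lceil\log n\rceil$, $b=\lfloor n/\ell^2\rfloor$ and $M=d\,4^db$, and let $1\leq k\leq n/\ell$. Our list graph $G$ consists of two disjoint stars with centers $X$ and $Y$. The list of $X$ is $\{e^\pm:0\leq e<k\}$. The list of $Y$ is a disjoint union of blocks $C_{i,r}$ of $2M$ colors each, for $0\leq i<\ell+d$ and $0\leq r<d$. Put $B=2k+|L(Y)|$ and add $2B$ fillers to the palette. A leaf has {\sf type} $1$ or $2$ according as its list omits exactly $B$ or $2B$ colors of $\Omega$. By omitting enough fillers, a leaf of either type can be given any prescribed subset of $L(X)\cup L(Y)$. We choose the leaves as follows.
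\begin{itemize}
\item The center $X$ has $k\ell$ leaves of type $1$. The color $e^-$ is available to exactly $e\ell$ of them, and $e^+$ to exactly $e\ell+1$.
\item The center $Y$ has $\ell+d$ leaves of type $1$ and $d$ leaves of type $2$. Each color in $C_{i,r}$ is available to exactly $i$ of the former and $r$ of the latter.
\end{itemize}
Attach a switchboard with $\Lambda=B$. The total size is $k\ell+O(n/\ell)$. So we can choose $k$ such that the size is at most $n$ and $k\ell=n-O(n/\ell)$.

Evaluate all polynomials at $x=q-|\Omega|$, and put
\[
\theta=1-\frac1{q-B},\qquad\eta=1-\frac1{q-2B}.
\]
For $f\in C_{i,r}$ we have
\[
U(e^-,f)=(q-B)^{k\ell+\ell+d}(q-2B)^d\,\theta^{e\ell+i}\eta^r,\qquad U(e^+,f)=\theta\, U(e^-,f).
\]
Sum the identity of Lemma \ref{lem:switch} over $f$ before evaluating. We obtain
\begin{equation}\label{eq:twostars}
Z_{G_S}=Z_{G_\emptyset}+z\sum_{e,i,r}|S_e\cap C_{i,r}|\;\theta^{e\ell+i}\eta^r .
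\end{equation}
Here $z$ is independent of $S$. It is a product of integer powers of numbers $q-j$ with $j\in\ZZ_{\geq0}$, so $z\neq0$.

Next we bring \eqref{eq:twostars} into the form \eqref{eq:digits}. For $0\leq r<d$ define
\[
Q_r(u,v)=(1+u-2v)^r\big((1-u)(1-v)\big)^{d-1-r}.
\]
This integer polynomial has degree less than $d$ in each variable, and the absolute values of its coefficients sum to at most $4^{d}$. Since $1+\theta-2\eta=q(1-\theta)(1-\eta)$, we have $Q_r(\theta,\eta)=q^r\big((1-\theta)(1-\eta)\big)^{d-1}$. Choose any integers $0\leq c_{h,r}\leq b$ for $0\leq h<k\ell$ and $0\leq r<d$, and expand
\[
\sum_{j=0}^{\ell-1}\sum_{r=0}^{d-1}c_{e\ell+j,r}\,u^jQ_r(u,v)=\sum_{i=0}^{\ell+d-1}\sum_{r=0}^{d-1}m_{e,i,r}\,u^iv^r.
\]
Then $|m_{e,i,r}|\leq M$, so we can choose $S$ with $|S_e\cap C_{i,r}|=M+m_{e,i,r}$. Now \eqref{eq:twostars} takes the form \eqref{eq:digits}, with digits $\gamma_h=\sum_rc_{h,r}q^r$.

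Suppose that two different arrays $(c_{h,r})$ give the same value. Subtract, and multiply by $a^{d-1}$. Since $1,q,\ldots,q^{d-1}$ are linearly independent over $\QQ$, we find that $\theta$ is a root of a nonzero polynomial whose coefficients are algebraic integers with conjugates of size $O(b)$. Let $\gamma$ be its leading coefficient. Then $\gamma\theta$ is an algebraic integer, and hence so is
\[\gamma-\gamma\theta=\frac{\gamma}{q-B}\neq0.\]
But $B\geq\ell b$, so for large $n$ all conjugates of this number have modulus less than $1$. This is impossible. By Lemma \ref{lem:lists} we conclude that $\Val(n,q)\geq(b+1)^{dk\ell}$, which is the desired bound.
\end{proof}

\subsection{Remarks}
Stanley \cite{StanleyAcyclic} proved that $(-1)^nP_G(-1)$ is the number of acyclic orientations of $G$. This number lies between $1$ and $n!$, and it also counts the regions of the graphic arrangement. The case $q=-1$ of Theorem \ref{thm:algebraic} therefore reads as follows.

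\begin{cor}
The number of acyclic orientations of a graph on $n$ vertices takes $(n!)^{1-o(1)}$ different values.
\end{cor}

Since $d$ is arbitrary, Theorem \ref{thm:algebraic} also shows that $\Chr(n)$ outgrows every power of $n!$. To reach $2^{\binom n2}$, however, nearly every pair of vertices must carry a bit. So we will have to work with graphs whose chromatic polynomials we cannot compute.

\section{Building the dials}
In Section 3 we controlled one value of a polynomial. Now we must control the whole polynomial. Specifically, we want to add to it a very large {\em integer} multiple of a fixed polynomial, and we want to prescribe the degree of that fixed polynomial.

\subsection{Rungs and links}\label{sec:links}
Take pairwise nonadjacent vertices $X,Y,z_0,z_1,\ldots$ with disjoint lists, where $L(z_j)=\{\alpha_j^+,\alpha_j^-\}$. Fillers will be colors outside all of these lists. Fix an integer $\Lambda$ and again put $y=x+\Lambda-1$.

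\begin{defn}
A {\sf rung} in position $j$ is a pair of new vertices, each adjacent to $z_{j-1},z_j,X,Y$ and to nothing else. It is {\sf straight} if its two lists contain $\{\alpha_{j-1}^+,\alpha_j^+\}$ and $\{\alpha_{j-1}^-,\alpha_j^-\}$, and {\sf crossed} if they contain $\{\alpha_{j-1}^+,\alpha_j^-\}$ and $\{\alpha_{j-1}^-,\alpha_j^+\}$. The rest of each list consists of a common {\sf trigger set} $T$, contained in $L(X)$ or in $L(Y)$, and enough fillers to reach a common length $\Lambda+a$. The integer $a$ is the {\sf offset}. A {\sf link} is a collection of rungs in the same position.
\end{defn}

Give $X$ and $Y$ named colors. A rung is {\sf triggered} if one of these colors lies in $T$. Its {\sf level} is $y+a-1$ if it is triggered, and $y+a$ if not. Thus each vertex in a rung of level $\lambda$ has $\lambda+1$ available colors that are not used on $X$ or $Y$. If the straight rungs of a link have levels $\lambda_1,\lambda_2,\ldots$ and the crossed rungs have levels $\mu_1,\mu_2,\ldots$, we define its {\sf gain} to be
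\begin{equation}\label{eq:gain}
\nu=\prod_i(\lambda_i^2-1)\prod_i\mu_i^2-\prod_i\lambda_i^2\prod_i(\mu_i^2-1).
\end{equation}
Let $\varepsilon_j$ be the function on colors with $\varepsilon_j(\alpha_j^\pm)=\pm1$ that is zero elsewhere.

\begin{lem}\label{lem:link}
Fix named colors on $X$ and $Y$. Let $M_j(c,c')$ count the colorings of a link in position $j$, of gain $\nu$, when $z_{j-1}$ and $z_j$ have colors $c$ and $c'$. Then
\[\sum_c\varepsilon_{j-1}(c)\,M_j(c,c')=\nu\,\varepsilon_j(c').\]
\end{lem}
\begin{proof}
Only $c=\alpha_{j-1}^{\pm}$ contribute. If $c'$ is plain, then a rung of level $\lambda$ has $\lambda(\lambda-1)$ colorings for either $c$, and the two terms cancel. If $c'$ is named, then the rung has $\lambda^2-1$ colorings when $c$ and $c'$ lie in the same list, and $\lambda^2$ otherwise. So $M_j(c,c')$ is the first product in \eqref{eq:gain} when the signs of $c$ and $c'$ agree, and the second when they differ.
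\end{proof}

Thus a sign passes along a chain of links and picks up their gains. The use of straight and crossed connections to carry a sign resembles the construction of Cai, F\"urer and Immerman \cite{CFI}.

\subsection{The dial}
We call the family of list graphs in the next theorem a {\sf dial}, with {\sf root} $Y$ and {\sf delays} $\tau$.

\begin{thm}\label{thm:dial}
Let $b,k,s,N$ be positive integers and put $\delta=3k-2+5N$. There is a set $\Gamma$ of $(b+1)^k$ integers with the following property. For every function $\tau:\{0,\ldots,s-1\}\to\{0,\ldots,N\}$ there are list graphs $D_g$, indexed by $g=(g_0,\ldots,g_{s-1})\in\Gamma^s$, and polynomials $w_*,w_i,\varphi_i$ independent of $g$, such that:
\begin{enumerate}
\item The $D_g$ have the same vertices and palette, and size $O(k+N+sb)$. They have a vertex $Y$ whose list is a fixed disjoint union of blocks $C_0,\ldots,C_{s-1}$, with $b$ colors each.
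\item The number of colorings of $D_g$ in which $Y$ has a given plain color is $w_*(x)$.
\item The number of colorings of $D_g$ in which the color of $Y$ lies in $C_i$ is $w_i(x)+g_i\,\varphi_i(x)$.
\item The degree of $\varphi_i$ is exactly $\delta-\tau(i)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma$ be the set of sums
\[
\sum_{e=0}^{k-1}c_e(2b+1)^e(2b-1)^{k-e},\qquad c_e\in\{0,\ldots,b\}.
\]
These sums are distinct. Indeed, $2b+1$ and $2b-1$ are coprime, so in a relation between two of them the lowest nonzero difference of digits would be divisible by $2b+1$.

Take vertices $X,Y,z_0,\ldots,z_{k+N}$ as in Section \ref{sec:links}, with $L(X)=\{e^\pm:0\leq e<k\}$ and $L(Y)=C_0\sqcup\cdots\sqcup C_{s-1}$. Put $\Lambda=2k+sb+3$ and take $\Lambda+2b$ fillers. We now describe the links, and we compute their gains when $X$ has color $e^\pm$ and $Y$ has a color $f\in C_i$.

The link in position $j$, for $1\leq j\leq k$, has two rungs. The straight rung has offset $2b$ and trigger set $\{e^\pm:e<j\}$. The crossed rung has offset $0$ and trigger set $\{e^\pm:e\geq j\}$. The levels $(\lambda,\mu)$ are $(y+2b,\,y-1)$ if $j\leq e$ and $(y+2b-1,\,y)$ if $j>e$. So the gain is
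\[
\lambda^2-\mu^2=
\begin{cases}
(2b+1)(2y+2b-1)&\text{if } j\leq e,\\
(2b-1)(2y+2b-1)&\text{if } j>e.
\end{cases}
\]

The link in position $k+h$, for $1\leq h\leq N$, has straight rungs with offsets $1,0$ and crossed rungs with offsets $1,-1$. The trigger set of the first straight rung is the union of the blocks $C_i$ with $\tau(i)\geq h$. The other trigger sets are empty. If $h>\tau(i)$, then the levels are $(y+1,y;\,y+1,y-1)$ and the gain is
\[
\nu_5=y(y+1)^2(y+2)(2y-1).
\]
If $h\leq\tau(i)$, then the levels are $(y,y;\,y+1,y-1)$ and the gain is
\[
\nu_4=(y^2-1)^4-y^6(y^2-4)=6y^4-4y^2+1.
\]

At the start of the chain add two vertices, adjacent to $X$ and $z_0$ only, with lists $\{\alpha_0^\sigma\}\cup\{e^\sigma:0\leq e<k\}$ for $\sigma=\pm$. At the end of the chain remove $\alpha_{k+N}^-$ from the list of $z_{k+N}$, but not from any other list. Call the resulting list graph $G$.

Suppose that $X$ has color $e^\sigma$ and $z_0$ has color $c$. The two starting vertices have $(x+k)(x+k-1)$ colorings if $c$ is plain, $(x+k)^2-1$ colorings if $c=\alpha_0^\sigma$, and $(x+k)^2$ colorings if $c=\alpha_0^{-\sigma}$. So the count for $e^-$ minus the count for $e^+$ equals $\varepsilon_0(c)$. The links do not distinguish $e^+$ from $e^-$. Hence we may apply Lemma \ref{lem:link} to each link in turn, and finally sum $\varepsilon_{k+N}$ over the colors available to $z_{k+N}$, which gives $1$. In the notation of Lemma \ref{lem:switch}, we get
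\[
U(e^-,f)-U(e^+,f)=(2b+1)^e(2b-1)^{k-e}\,(2y+2b-1)^k\,\nu_5^{N-\tau(i)}\nu_4^{\tau(i)}
\]
for every $f\in C_i$.

Given $g\in\Gamma^s$, choose $S$ so that $|S_e\cap C_i|$ is the digit $c_e$ of $g_i$, and let $D_g=G_S$. Then (1) is clear. Lemma \ref{lem:switch} gives (2) and (3), with
\[
\varphi_i=\big(y(y+1)\big)^{k-1}(2y+2b-1)^k\,\nu_5^{N-\tau(i)}\nu_4^{\tau(i)}.
\]
Since $\nu_5$ and $\nu_4$ have degrees $5$ and $4$, this also proves (4).
\end{proof}

\section{Counting the polynomials}
We now prove part (3) of the Main Theorem. There are three steps. First we show that polynomial maps which can be told apart at infinity can mostly be told apart at some point of a large grid. Next we show that the edges of a graph $H$ can be read from one coefficient of each of many list-coloring polynomials. Finally we use dials to combine these many polynomials into one.

\subsection{The method}
The {\sf multiplicity} of a nonzero polynomial $F$ at a point $g$ is the lowest degree of a term in its Taylor expansion at $g$. We need the following form of the Schwartz--Zippel lemma.

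\begin{lem}\cite[Section 2]{DKSS}\label{lem:sz}
Let $F$ be a nonzero real polynomial in $p$ variables, and let $\Gamma\subseteq\RR$ be finite. Then the multiplicities of $F$ at the points of $\Gamma^p$ sum to at most $|\Gamma|^{p-1}\deg F$.
\end{lem}

The next lemma is a variation on the arguments used by Dvir \cite{Dvir} for Kakeya sets and by Guruswami, Umans and Vadhan \cite{GUV} for expanders.

\begin{lem}\label{lem:kakeya}
Let $\HH$ be a finite set. For each $H\in\HH$ let $\Phi_H:\RR^p\to\RR^N$ be a map whose coordinates $\Phi_{H,j}$ are polynomials of degree at most $4$. Suppose that there are points $g(\xi)\in\RR^p$ and integers $n_j$ such that the limits
\[v_{H,j}=\lim_{\xi\to\infty}\xi^{-n_j}\,\Phi_{H,j}(g(\xi))\]
exist. Suppose that the vectors $v_H\in\RR^N$ are distinct, and that for each $j$ the numbers $v_{H,j}$ take at most $h$ values. If $\Gamma\subseteq\RR$ is finite and $|\Gamma|\geq8Nh$, then for some $g\in\Gamma^p$ there are at least $|\HH|/2$ distinct vectors among the $\Phi_H(g)$.
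\end{lem}
\begin{proof}
By Lagrange interpolation, the monomials of degree less than $h$ in each of $N$ variables span all functions on the set $\{v_H\}$. So we can choose $|\HH|$ such monomials $\mu$ with $\det(\mu(v_H))_{H,\mu}\neq0$. Define
\[F(g)=\det\big(\mu(\Phi_H(g))\big)_{H,\mu}.\]
Then $\deg F\leq4Nh|\HH|$. If we put $g=g(\xi)$ and scale each column by a suitable power of $\xi$, then the matrix tends to $(\mu(v_H))$. Hence $F\neq0$. By Lemma \ref{lem:sz} there is a point $g_0\in\Gamma^p$ at which $F$ has multiplicity at most $|\HH|/2$.

Suppose that there are $|\HH|-c$ distinct vectors $\Phi_H(g_0)$. Group the rows of the matrix accordingly, and in each group subtract one row from the others. This produces $c$ rows whose entries all vanish at $g_0$. So $F$ has multiplicity at least $c$ there, and $c\leq|\HH|/2$.
\end{proof}

\subsection{Reading the edges}\label{sec:reading}
Let $s$ be a large prime, let $m=s^2$, and let $1\leq b\leq s$. For a point $u=(u_1,u_2)\in\FF_s^2$ put
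\[
\pi_1(u)=u_1,\qquad\pi_2(u)=u_2,\qquad\pi_3(u)=u_1,\qquad\pi_4(u)=u_1+u_2.
\]
A graph $H$ on the vertex set $\FF_s^2$ is {\sf admissible} if $\pi_l(u)\neq\pi_l(v)$ for every edge $uv$ and every $l$. There are $2^{\binom m2-O(s^3)}$ admissible graphs.

Take disjoint blocks $C^l_i$ of $b$ colors each, for $1\leq l\leq4$ and $i\in\FF_s$. Give the vertex $u$ the list
\begin{equation}\label{eq:Hlists}
L(u)=C^1_{\pi_1(u)}\cup C^2_{\pi_2(u)}\cup C^3_{\pi_3(u)}\cup C^4_{\pi_4(u)}.
\end{equation}
For $\bi=(i_1,i_2,i_3,i_4)\in\FF_s^4$, let $Z_{H,\bi}(x)$ count the colorings of $H$ after one color of each block $C^l_{i_l}$ has been removed from all lists. By symmetry it does not matter which four colors we remove.

\begin{lem}\label{lem:reading}
There is a set $\HH$ of $2^{\binom m2-O(s^3\log s)}$ admissible graphs, a graph $H_0\in\HH$, and {\em distinct} functions $\kappa_H:\FF_s^4\to\{0,\pm1,\pm2\}$ for $H\in\HH$, such that
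\[
Z_{H,\bi}(x)-Z_{H_0,\bi}(x)=4\kappa_H(\bi)\,x^{m-5}+\text{\rm(terms of lower degree)}
\]
for all $H\in\HH$ and all $\bi\in\FF_s^4$.
\end{lem}

\begin{proof}
We use square brackets for indicator functions. The number of colors removed from $L(u)$ is $a_u=\sum_l[\pi_l(u)=i_l]$. Put $t=1/(x+4b)$. Adjacent vertices of an admissible graph have disjoint lists, so each component in \eqref{eq:whitney} with more than one vertex contributes $x$. It follows that
\begin{equation}\label{eq:ZR}
Z_{H,\bi}=t^{-m}\,R_{H,\bi}(t)\prod_{u\in\FF_s^2}(1-a_ut),
\end{equation}
where $R_{H,\bi}$ is the power series
\[
R_{H,\bi}(t)=\sum_{A\subseteq E(H)}(-1)^{|A|}\,t^{|V(A)|-c(A)}(1-4bt)^{c(A)}\prod_{u\in V(A)}\frac1{1-a_ut}.
\]
Here $V(A)$ is the set of endpoints of edges in $A$, and $c(A)$ is the number of components of $(V(A),A)$.

Call a function of $\bi$ {\sf degenerate} if it is a sum of functions that each depend on at most three coordinates. A product of at most three factors $a_u$ is degenerate. Each nonempty $A$ brings a positive power of $t$. So in degrees up to $t^5$, four factors $a_u$ occur together only in degree $t^5$, and only when $A$ is a single edge $uv$. These terms sum to $-t^5\sum_{j=0}^4a_u^ja_v^{4-j}$. Keeping the part that involves all four coordinates, we define
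\[
K_H(\bi)=\sum_{uv\in E(H)}\ \sum_{I\subseteq\{1,2,3,4\}}|I|!\,(4-|I|)!\prod_{l\in I}[\pi_l(u)=i_l]\prod_{l\notin I}[\pi_l(v)=i_l].
\]
We have shown that the coefficients of $t^0,\ldots,t^5$ in $R_{H,\bi}+K_H(\bi)t^5$ are degenerate.

Call $\bi$ {\sf generic} if $i_1\neq i_3$, $i_4\neq i_1+i_2$ and $i_4\neq i_3+i_2$. In this case no three of the four lines $\pi_l=i_l$ meet, and the first line misses the third. So only the splittings $12|34$ and $14|23$ contribute to $K_H$. Writing $A_H$ for the adjacency matrix, we get
\begin{equation}\label{eq:K}
K_H(\bi)=4A_H\big((i_1,i_2),(i_3,i_4-i_3)\big)+4A_H\big((i_1,i_4-i_1),(i_3,i_2)\big)
\end{equation}
for generic $\bi$.

Let $\mathcal E$ be the set of $\bi$ that are not generic or have a zero coordinate. Then $|\mathcal E|\leq7s^3$. The {\sf signature} of $H$ consists of
\begin{itemize}
\item the series $R_{H,\bi}$ modulo $t^6$ and the number $K_H(\bi)$, for each $\bi\in\mathcal E$; and
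\item the set of edges of $H$ with an endpoint on the line $u_2=0$.
\end{itemize}
Only sets $A$ with $|V(A)|\leq10$ matter modulo $t^6$. So the first item is a list of $O(s^3)$ integers of absolute value $s^{O(1)}$. The second item has at most $2^{s^3}$ possibilities. Hence there are $2^{O(s^3\log s)}$ signatures. Let $\HH$ be a largest set of admissible graphs with the same signature, choose $H_0\in\HH$, and put
\[\kappa_H=(K_{H_0}-K_H)/4.\]
This function vanishes on $\mathcal E$, and by \eqref{eq:K} its other values lie in $\{0,\pm1,\pm2\}$.

A degenerate function that vanishes whenever some coordinate is zero must vanish everywhere. To see this, take its alternating sum over the $16$ ways to replace some coordinates of $\bi$ by zero. The sum is $0$ by degeneracy, and it also equals the value at $\bi$. We apply this to the coefficients of $t^0,\ldots,t^5$ in $R_{H,\bi}-R_{H_0,\bi}-4\kappa_H(\bi)t^5$, and we find that they vanish for every $\bi$. Together with \eqref{eq:ZR}, this proves the stated formula.

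It remains to show that the $\kappa_H$ are distinct. Suppose that $\kappa_H=\kappa_{H'}$ with $H,H'\in\HH$. Fix $a,c\in\FF_s$ with $c\neq0$, and put
\[\Delta(p,p')=(A_H-A_{H'})\big((a,p),(a+c,p')\big).\]
If $p\notin\{p',p'+c\}$, then $\bi=(a,\,p,\,a+c,\,a+c+p')$ is generic, and \eqref{eq:K} gives
\[\Delta(p,p')=-\Delta(p'+c,p).\]
If $p\in\{p',p'+c\}$, then both sides vanish by admissibility. Using the identity twice gives $\Delta(p,p')=\Delta(p+c,p'+c)$ for all $p,p'$. Since $s$ is prime, we can repeat this until the first argument is $0$. There $\Delta$ vanishes, because the signatures agree. Thus $\Delta=0$. Neither graph has an edge between vertices with the same first coordinate, so $H=H'$.
\end{proof}

\subsection{Counting chromatic polynomials}
We know nothing about the terms of lower degree in Lemma \ref{lem:reading}. When we add up shifted multiples of the polynomials $Z_{H,\bi}$, these terms interfere with the coefficients that we wish to read. Lemma \ref{lem:kakeya} allows us to ignore them.

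\begin{thm}\label{thm:polys}
We have
\[2^{\binom n2-O(n^2/\sqrt{\log n})}\leq\Chr(n)\leq2^{\binom n2}.\]
\end{thm}

\begin{proof}
Only the lower bound needs proof. Let $s$ be a large prime, let $m=s^2$, and identify $\FF_s$ with $\{0,\ldots,s-1\}$. Put
\[
b=\lceil\sqrt s\,\rceil,\qquad r=\lceil s/\sqrt{\log s}\,\rceil,\qquad N=sr,\qquad J=s^2\lceil s/r\rceil.
\]
Let $k$ be the least integer with $(b+1)^k\geq8N5^J$. Since $J=O(m\sqrt{\log m})$, each of $k$, $N$ and $sb$ is $O(m/\sqrt{\log m})$. Define
\[
\tau_1(i)=i,\qquad\tau_2(i)=s\cdot(i\bmod r),\qquad\tau_3(i)=\tau_4(i)=0,
\]
and put $\tau(\bi)=\sum_l\tau_l(i_l)$. Then $\tau$ maps $\FF_s^4$ to $\{0,\ldots,N-1\}$, and it takes each value at most $J$ times.

By Theorem \ref{thm:dial} we can take four dials with delays $\tau_1,\ldots,\tau_4$, on disjoint vertex sets and palettes. We mark the data of the $l$th dial with a superscript $l$. Let $\HH$ and $H_0$ be given by Lemma \ref{lem:reading}. For $H\in\HH$ and a setting $g=(g^l_i)\in\Gamma^{4s}$, give $H$ the lists \eqref{eq:Hlists} and join every vertex of $H$ to the four roots. The resulting list graphs $G(H,g)$ all have the same vertices and palette, and their size is $m+O(m/\sqrt{\log m})$.

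We sort the colorings of $G(H,g)$ by the set $I$ of dials whose roots have named colors, and by the blocks $C^l_{i_l}$ that contain those colors. By Theorem \ref{thm:dial}, each class contributes
\[
\Psi(x)\prod_{l\notin I}w^l_*(x)\prod_{l\in I}\big(w^l_{i_l}(x)+g^l_{i_l}\varphi^l_{i_l}(x)\big).
\]
Here $\Psi$ counts the colorings of $H$ together with the roots outside $I$, where those roots have empty lists and one color has been removed from $C^l_{i_l}$ for each $l\in I$. So $\Psi$ is a polynomial that does not depend on $g$. It follows that $Z_{G(H,g)}(x)=F_H(g,x)$ for a polynomial $F_H$ of degree at most $4$ in $g$. The part of $F_H-F_{H_0}$ that has degree exactly $4$ in $g$ is
\begin{equation}\label{eq:top}
\sum_{\bi\in\FF_s^4}\big(Z_{H,\bi}(x)-Z_{H_0,\bi}(x)\big)\prod_{l=1}^4g^l_{i_l}\varphi^l_{i_l}(x).
\end{equation}
For $0\leq j<N$, let $\Phi_{H,j}(g)$ be the coefficient of $x^{4\delta+m-5-j}$ in $F_H-F_{H_0}$. We will check that these polynomials, viewed as functions on $\RR^{4s}$, satisfy the hypotheses of Lemma \ref{lem:kakeya}.

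Let $\rho^l_i$ be the leading coefficient of $\varphi^l_i$, and define $g(\xi)$ by
\[
g^l_i(\xi)=\frac{5^{\,is^{l-1}}}{\rho^l_i}\;\xi^{\,4N+\tau_l(i)}.
\]
The terms of degree at most $3$ in $g$ then have degree at most $15N$ in $\xi$. The summand of \eqref{eq:top} indexed by $\bi$ is a multiple of $\xi^{16N+\tau(\bi)}$. Its degree in $x$ is at most $4\delta+m-5-\tau(\bi)$, so it contributes to $\Phi_{H,j}$ only if $\tau(\bi)\leq j$. When $\tau(\bi)=j$, its contribution is given by Lemma \ref{lem:reading}. Therefore
\[
v_{H,j}=\lim_{\xi\to\infty}\xi^{-16N-j}\,\Phi_{H,j}(g(\xi))=4\sum_{\tau(\bi)=j}\kappa_H(\bi)\,5^{\,i_1+i_2s+i_3s^2+i_4s^3}.
\]
The powers of $5$ in this sum are distinct, and expansions in base $5$ with digits $0,\pm1,\pm2$ are unique. So $v_H$ determines $\kappa_H$, and hence it determines $H$. The sum has at most $J$ terms, so for each $j$ it takes at most $5^J$ values.

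Since $|\Gamma|\geq8N5^J$, Lemma \ref{lem:kakeya} gives a setting $g\in\Gamma^{4s}$ for which there are at least $|\HH|/2$ distinct vectors $\Phi_H(g)$. There are then at least as many distinct polynomials $Z_{G(H,g)}$. By Lemma \ref{lem:lists}, there is an absolute constant $c$ such that
\[
\Chr(n)\geq2^{\binom m2-O(m^{3/2}\log m)}\quad\text{whenever}\quad n\geq m+\frac{cm}{\sqrt{\log m}}.
\]
Finally, the number of primes up to $z$ is $z/\log z+O(z/\log^2z)$. So for large $z$ there is a prime between $z-z/\sqrt{\log z}$ and $z$. Given a large $n$, we can therefore choose $s$ so that the condition above holds and $m=n-O(n/\sqrt{\log n})$.
\end{proof}

\subsection{Concluding remarks}
The proof uses one setting of the dials for all of the graphs $H$. Thus our graphs differ from each other only inside a fixed set of $n-o(n)$ vertices, and the other vertices serve only to measure them. The argument shows that a good setting exists, but it does not say which one, and it gives no efficient way to recover $H$.

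We close with some questions that remain open.

\begin{enumerate}
\item The conjecture of Bollob\'as, Pebody and Riordan implies that the error $O(n^2/\sqrt{\log n})$ in Theorem \ref{thm:polys} can be replaced by $O(n\log n)$. Can one reach $O(n^{2-\epsilon})$ for some $\epsilon>0$?
\medskip

\item Are there $2^{(1-o(1))\binom n2}$ graphs on $n$ vertices that are {\em determined} by their chromatic polynomials? Our argument only separates the members of one family from each other.
\medskip

\item Is the upper bound in Theorem \ref{thm:algebraic} correct up to the term $O(n)$?
\medskip

\item Our graphs are far from planar. Find the exponential growth rate of the number of values of $P_G(q)$ when $G$ is planar, as in \cite{MPZ}.
\medskip

\item How many characteristic polynomials do the deleted Shi and Ish arrangements of \cite{AR} have? These come from lists on a complete graph, where our dials are not available.
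\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AKTutte} I. Agol and V. Krushkal, {\em Tutte relations, TQFT, and planarity of cubic graphs}, Illinois J. Math. {\bf 60} (2016).

\bibitem{AKFlow} I. Agol and V. Krushkal, {\em Structure of the flow and Yamada polynomials of cubic graphs}, in Breadth in Contemporary Topology, Proc. Sympos. Pure Math. {\bf 102}, Amer. Math. Soc., 2019.

\bibitem{AR} D. Armstrong and B. Rhoades, {\em The Shi arrangement and the Ish arrangement}, Trans. Amer. Math. Soc. {\bf 364} (2012), 1509--1528.

\bibitem{BPR} B. Bollob\'as, L. Pebody and O. Riordan, {\em Contraction-deletion invariants for graphs}, J. Combin. Theory Ser. B {\bf 80} (2000), 320--345.

\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, {\em An optimal lower bound on the number of variables for graph identification}, Combinatorica {\bf 12} (1992), 389--410.

\bibitem{CM} P. J. Cameron and K. Morgan, {\em Algebraic properties of chromatic roots}, Electron. J. Combin. {\bf 24} (2017), Paper 1.21.

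\bibitem{Dvir} Z. Dvir, {\em On the size of Kakeya sets in finite fields}, J. Amer. Math. Soc. {\bf 22} (2009), 1093--1097.

\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, {\em Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. {\bf 42} (2013), 2305--2328; arXiv:0901.2529.

\bibitem{GUV} V. Guruswami, C. Umans and S. Vadhan, {\em Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes}, J. ACM {\bf 56} (2009), Article 20.

\bibitem{MPZ} R. Miyazaki, C. Pohoata and M. Zheng, {\em Chromatic polynomial evaluation spectra}, arXiv:2512.19600 (2025).

\bibitem{OEIS} The On-Line Encyclopedia of Integer Sequences, entries A229048, A245883 and A000088.

\bibitem{StanleyAcyclic} R. P. Stanley, {\em Acyclic orientations of graphs}, Discrete Math. {\bf 5} (1973), 171--178.

\bibitem{StanleyValid} R. P. Stanley, {\em Valid orderings of real hyperplane arrangements}, Discrete Comput. Geom. {\bf 53} (2015), 951--964.

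\end{thebibliography}

\end{document}
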